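\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\rcal}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\h}{_{\mathrm{hom}}}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\newcommand{\pf}[1]{\par\noindent\textup{(Proved in Section \ref{#1}.)}}
\DeclareMathOperator{\dist}{dist}
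\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Quantitative stochastic homogenization of $\Lambda$-convex gradient flows\\ without uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an algebraic rate in the stochastic homogenization of gradient flows with quadratic dissipation and an energy whose gradient part is only convex, with $p$-growth, $p\in(1,\infty)$. This includes the degenerate and singular $p$-Laplace flows, Allen--Cahn equations, and energies with corners or flat parts. For coefficients with a finite range of dependence, the error is at most of order $\eps^{1/8}$ in every dimension, uniformly on bounded time intervals, once $1/\eps$ exceeds a random scale with a stretched exponential tail. The main step is to show that the Dirichlet and Neumann cell formulas on a cube of side $\ell$ converge at the rate $\ell^{-\alpha}$ for every $\alpha<1/2$. This range is optimal in dimension one. It extends to $\alpha<d/(d+1)$ for local functions of independent variables.

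\noindent{\bf Keywords:} Stochastic homogenization, convergence rate, gradient system, convex duality, concentration of measure.
\end{abstract}

\section{Introduction}
Stochastic homogenization replaces a medium with a random microstructure of size $\eps$ by a deterministic medium, and its quantitative branch estimates the resulting error. For integral functionals with $p$-growth, the known estimates rest on some form of uniform convexity. The purpose of this paper is to show that convexity alone suffices.

We study the gradient flows considered by Heida, Neukamm and Varga \cite{HNV}. For a configuration $\omega$ of the medium and a bounded domain $Q\subset\R^d$, they are generated by
\begin{equation}\label{eq:fun}
\rcal\e(\dot y)=\frac12\int_Q r(\tau_{\frac x\eps}\omega,x)|\dot y|^2dx,\qquad
\E\e(y)=\int_Q V(\tau_{\frac x\eps}\omega,x,\nabla y)+f(\tau_{\frac x\eps}\omega,x,y)\,dx,
\end{equation}
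where $V$ is convex with $p$-growth and $f$ is $\lambda$-convex with $\theta$-growth. By \cite[Theorem 2.3]{HNV}, if the initial data converge and have bounded energies, then $y\e(t)$ converges for each $t$ to the solution $y(t)$ of an effective gradient flow. That convergence takes place in $L^2(\Omega\times Q)$, that is, in the mean, and it has no rate.

We keep the convexity and growth assumptions of \cite{HNV}. Since ergodicity alone gives no rate, we add a finite range of dependence. We also require $\partial Q$ and the dependence on the slow variable $x$ to be Lipschitz. For bounded $y(0)$ of finite energy we then prove, realization by realization,
\[
\sup_{t\in[0,T]}\|y\e(t)-y(t)\|_{L^2(Q)}\le C\big(\eps^\gamma+\|y\e(0)-y(0)\|_{L^2(Q)}\big)\qquad\text{for all }\eps\le 1/\X(\omega),
\]
together with an estimate for the energies (Theorem \ref{thm:main}). The random variable $\X$ has a stretched exponential tail. One may always take $\gamma=1/8$, and any $\gamma<1/6$ if $p\ge2$. In particular, the exponent does not deteriorate with the dimension or with the contrast of the medium.

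\textbf{General approach.} We reduce the theorem to a rate for the Dirichlet and Neumann cell formulas (Theorem \ref{thm:cell}). From this rate we construct, for each state of one system, a nearby state of the other system with almost the same or smaller energy. The construction averages over all positions of a mesoscopic cube and uses Jensen's inequality, so it needs no second derivatives of $y$. The two states serve as test functions in the evolutionary variational inequalities.

\textbf{Comparison of two realizations.} The rate for the cell formulas comes from an approximate Fenchel inequality. We show that
\[
\fint_{(0,\ell)^d}V_1(x,\nabla v)+V_2^*(x,S)-S\cdot\nabla v\,dx
\]
is almost nonnegative for \emph{any two} typical realizations $V_1,V_2$, all gradients $\nabla v$ and all solenoidal fields $S$, up to a penalty for large values. The reason is that $\nabla v$ and $S$ interact only through their boundary values. These have an entropy of surface order, whereas concentration of measure acts at volume order. Inserting a stationary corrector and averaging over one of the two realizations gives the rate. To control the penalty, we prove that the local energy of correctors has finite moments of all orders. This rests on a deterministic fact: scalar minimizers of an autonomous convex functional with $p$-growth have gradients in $L^s_{\mathrm{loc}}$ for every $s<\infty$.

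\medskip\noindent\textbf{Related results.} The qualitative theory of random convex functionals is due to Dal Maso and Modica \cite{DM}; see \cite{DG,RS} for weaker growth conditions. Optimal estimates for linear equations began with \cite{GO}; see \cite{AKM} for an account, and \cite{ABM} for linear parabolic equations. The closest earlier work is that of Armstrong and Smart \cite{AS}. They introduced the dual cell quantity used below and proved an algebraic rate, with an exponent depending on the ellipticity, for uniformly convex integrands of quadratic growth. They point out that their method needs some form of strict convexity. Optimal rates are known for uniformly monotone operators \cite{FN} and for non-degenerate operators with growth $p\ge2$ \cite{CG}. These rates are better than ours where they apply, but they use linearization, and \cite{CG} explicitly leaves out the degenerate $p$-Laplacian. For periodic equations of $p$-Laplace type see \cite{WXZ}. We know of no earlier rate for general random convex integrands with $p$-growth, even in the stationary problem.

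Several of our tools have well-known origins. Using concentration and counting to bound a systematic error goes back to first-passage percolation \cite{Al}; see \cite{ACS} for Hamilton--Jacobi equations. The transfer of regularity from the effective to the heterogeneous problem follows the scheme of \cite{AL,CP,AS}. For the regularity of autonomous convex problems see \cite{CKP}, and see \cite{St} for Lipschitz bounds in the special case of powers of a distance function.

\medskip\noindent\textbf{Structure of the paper.} Section \ref{sec:main} contains the setting and the two theorems. Section \ref{sec:cell} develops the comparison method and proves Theorem \ref{thm:cell}. Theorem \ref{thm:main} is proved in Section \ref{sec:flow}. Appendix \ref{app} states the classical results that we use.

\begin{notation}
We write $\ex{\cdot}$ for the expectation, $q=p/(p-1)$, and $\|\cdot\|_s$ for the norm of $L^s$ in space. A star denotes the convex conjugate in the last variable. We set $\square_\ell=(-\ell/2,\ell/2)^d$, $\rho_\ell=\ell^{-d}\mathbf 1_{\square_\ell}$ and $D_\ell=(0,\ell)^d$. A \emph{cube} is a translate of some $\square_\ell$, a \emph{lattice cube} has corners in $\Z^d$, and a \emph{cell} is a lattice cube of side one. Unions of cells are understood up to null sets. The constants $C$ and $\kappa>0$ are deterministic and may change from line to line.
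\end{notation}

\section{Quantitative homogenization of gradient flows}\label{sec:main}
We first fix the random setting and describe the two gradient systems. Then we state the results.

\begin{assumption}\label{ass}
$(\Omega,\mathcal F,P)$ is a complete separable probability space with a jointly measurable, measure preserving and ergodic action $\{\tau_x\}_{x\in\R^d}$ of $\R^d$.
\end{assumption}
As usual, $L^p_{\mathrm{pot}}(\Omega)$ is the closure in $L^p(\Omega)^d$ of the range of the stochastic gradient, whose components are the generators of the action.

\medskip\noindent\textbf{Heterogeneous system.} Let $Q\subset\R^d$ be a bounded Lipschitz domain, $p\in(1,\infty)$, $\theta\in[2,\infty)$, $\lambda\in\R$ and $c\ge1$. The coefficients are measurable and satisfy, for all $\omega\in\Omega$, $x,x',F\in\R^d$ and $\zeta\in\R$:
\begin{enumerate}[label=(A\arabic*)]
\item $\frac1c\le r(\omega,x)\le c$.
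\item $V(\omega,x,\cdot)$ is convex and $\frac1c|F|^p-c\le V(\omega,x,F)\le c(|F|^p+1)$.
\item $f(\omega,x,\cdot)-\frac\lambda2|\cdot|^2$ is convex and $\frac1c|\zeta|^\theta-c\le f(\omega,x,\zeta)\le c(|\zeta|^\theta+1)$.
\item The functions $r(\omega,\cdot)$, $V(\omega,\cdot,F)/(1+|F|^p)$ and $f(\omega,\cdot,\zeta)/(1+|\zeta|^\theta)$ are $c$-Lipschitz.
\end{enumerate}
For $U\subset\R^d$, let $\mathcal F(U)$ be generated by the integrals $\int_{U'}g(\tau_z\omega)\,dz$, where $U'\subset U$ is a bounded Borel set and $g$ is any of $r(\cdot,x)$, $V(\cdot,x,F)$, $f(\cdot,x,\zeta)$. We assume one of the following conditions, for some $\ell_0\in\N$.
\begin{enumerate}[label=(B\arabic*)]
\item (Finite range). $\mathcal F(U)$ and $\mathcal F(U')$ are independent whenever $\dist(U,U')\ge\ell_0$.
\item (Local function of independent variables). There are independent random elements $X_i$, $i\in\Z^d$, of a Polish space such that, up to null sets, $\mathcal F(U)\subset\sigma(X_i:\dist(i,U)<\ell_0/2)$ for all $U$.
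\end{enumerate}
Condition (B2) implies (B1). It holds, for example, for local functions of a Poisson process.

For fixed $\omega$ we define $\rcal\e$ and $\E\e$ on $L^2(Q)$ by \eqref{eq:fun}, with $\E\e=\infty$ outside $W^{1,p}_0(Q)\cap L^\theta(Q)$. With $\Lambda=-c|\lambda|$, the functional $\E\e-\Lambda\rcal\e$ is convex. The gradient flow is the solution of
\begin{equation}\label{eq:evi}
D\rcal\e(\dot y\e(t))[y\e(t)-\tilde y]\le\E\e(\tilde y)-\E\e(y\e(t))-\Lambda\rcal\e(y\e(t)-\tilde y)\quad\text{for all }\tilde y\in L^2(Q)
\end{equation}
and a.e.\ $t>0$. It exists and is unique for every initial datum in $L^2(Q)$, see Appendix \ref{app}.

\medskip\noindent\textbf{Effective system.} The functionals $\rcal\h$ and $\E\h$ are defined in the same way from
\[
r\h(x)=\ex{r(\cdot,x)},\quad f\h(x,\zeta)=\ex{f(\cdot,x,\zeta)},\quad
V\h(x,F)=\min_{\chi\in L^p_{\mathrm{pot}}(\Omega)}\ex{V(\cdot,x,F+\chi)}.
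\]
These coefficients again satisfy (A1)--(A4), with a larger constant in (A4). We denote the corresponding flow by $y$. Finally, we set
\[
\alpha_*=\begin{cases}\frac12&\text{under (B1)},\\[2pt] \frac d{d+1}&\text{under (B2)},\end{cases}
\qquad\qquad \gamma_*=\frac12\Big(\frac1{\alpha_*}+\max\Big\{1,\frac2p\Big\}\Big)^{-1}.
\]
Thus $\gamma_*>1/8$ in all cases. For $p\ge2$ we have $\gamma_*=1/6$ under (B1) and $\gamma_*=d/(4d+2)$ under (B2).

\begin{theorem}[Quantitative homogenization]\label{thm:main}
Let Assumption \ref{ass}, (A1)--(A4), and (B1) or (B2) hold, and let $0<\gamma<\gamma_*$. There is a random variable $\X\ge1$ with
\begin{equation}\label{eq:tail}
P(\X>R)\le C\exp(-R^\kappa)\qquad\text{for all }R\ge1,
\end{equation}
and for all $T,K\ge1$ there is a deterministic constant $C'$, such that the following holds almost surely. Let $\eps\le1/\X$, let $y^0\in W^{1,p}_0(Q)$ satisfy $\|\nabla y^0\|_p+\|y^0\|_\infty\le K$, and let $y^0\e\in L^2(Q)$. Then the flows starting from $y^0\e$ and $y^0$ satisfy
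\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\|y\e(t)-y(t)\|_2\le C'\big(\eps^\gamma+\|y^0\e-y^0\|_2\big).
\end{equation}
If in addition $\E\e(y^0\e)\le K$, then for all $t\in(0,T]$,
\begin{equation}\label{eq:mainE}
|\E\e(y\e(t))-\E\h(y(t))|\le C't^{-1/2}\big(\eps^\gamma+\|y^0\e-y^0\|_2\big).
\end{equation}
\pf{sec:flow}
\end{theorem}

\begin{remark}[General data and convergence in the mean]
Both flows depend Lipschitz continuously on their initial data, uniformly in $\eps$ and $\omega$. By density, the theorem therefore implies that almost surely $y\e\to y$ in $C([0,T];L^2(Q))$ whenever $y^0\e\to y^0$ in $L^2(Q)$. No bound on the energies is needed for this. Moreover, the flow on $L^2(\Omega\times Q)$ in \cite{HNV} is obtained by solving \eqref{eq:evi} for each $\omega$. Using the a priori bounds on the event $\{\X>1/\eps\}$, we get for deterministic $y^0$ as in the theorem
\[
\Big\langle\sup_{t\in[0,T]}\|y\e(t)-y(t)\|_2^2\Big\rangle^{1/2}\le C\big(\eps^\gamma+\|y\e^0-y^0\|_{L^2(\Omega\times Q)}\big).
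\]
\end{remark}

For the second theorem we freeze the slow variable, drop it from the notation, and write $V_\omega(x,F)=V(\tau_x\omega,F)$. The Dirichlet and Neumann quantities of a cube $\square$ are
\[
\nu(\square,\xi)=\min_{\phi\in W^{1,p}_0(\square)}\fint_\square V_\omega(x,\xi+\nabla\phi),\qquad
\nu^*(\square,\eta)=\max_{v\in W^{1,p}(\square)}\fint_\square\eta\cdot\nabla v-V_\omega(x,\nabla v).
\]
(The symbol $\nu^*$ is defined by this formula and is not the conjugate of $\nu$.)

\begin{theorem}[Rate for the cell formulas]\label{thm:cell}
Let Assumption \ref{ass}, (A2), and (B1) or (B2) hold, and let $0<\alpha<\alpha_*$. There are $C,\kappa>0$, depending only on $d,p,c,\ell_0,\alpha$, with the following property. For all $\ell\in\N$ and $M\ge2$, with probability at least $1-C(\log M)\exp(-\ell^\kappa)$,
\[
|\nu(D_\ell,\xi)-V\h(\xi)|\le C\ell^{-\alpha}(1+|\xi|^p),\qquad
|\nu^*(D_\ell,\eta)-V\h^*(\eta)|\le C\ell^{-\alpha}(1+|\eta|^q)
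\]
for all $\xi,\eta$ with $|\xi|^p\le M$ and $|\eta|^q\le M$.
\pf{sec:proofs}
\end{theorem}

\begin{remark}[Optimality]
Let $d=1$, let $\Pi$ be a Poisson process of intensity one, and put $B=\mathbf 1_{\{\Pi\cap[0,1]=\emptyset\}}-\exp(-1)$ and $V(\omega,F)=|F-B(\omega)|+|F-B(\omega)|^p$. Then (B2) holds and $V\h(0)=0$. By Jensen's inequality, $\nu(D_\ell,0)=|B_\ell|+|B_\ell|^p$ with $B_\ell=\fint_0^\ell B(\tau_x\omega)\,dx$. The field $B$ has a nonnegative, nonzero covariance function, so $\ell^{1/2}B_\ell$ converges in law to a non-degenerate Gaussian. Hence Theorem \ref{thm:cell} fails for $\alpha=1/2$, and the systematic error $\ex{\nu(D_\ell,0)}-V\h(0)$ is itself of order $\ell^{-1/2}$.

Thus $\alpha_*$ is optimal for $d=1$, and $1/2$ is the best threshold that holds in all dimensions. We do not determine the best threshold for a given $d\ge2$, and we do not claim that $\gamma_*$ is optimal.
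\end{remark}

\section{Comparison method for the cell formulas}\label{sec:cell}
Section \ref{sec:comp} states the comparison inequality and its consequences, and Section \ref{sec:int} states the integrability results. All proofs are collected in Section \ref{sec:proofs}.

We call a random integrand \emph{admissible} if it satisfies the hypotheses of Theorem \ref{thm:cell}. Constants in this section depend only on $d,p,c,\ell_0$ and on the exponents in the statement at hand; in the assertions on $r$ and $f$ they may also depend on $\theta$ and $\lambda$. In particular, they are the same for all admissible integrands. This class is invariant under
\[
V\mapsto V^M,\qquad V^M(\cdot,F)=M^{-1}V(\cdot,M^{1/p}F),\qquad M\ge1,
\]
and $(V^M)^*(\cdot,S)=M^{-1}V^*(\cdot,M^{1/q}S)$.

\subsection{The comparison inequality}\label{sec:comp}
For a cube $U$, let $\mathcal V(U)$ be the set of deterministic integrands on $U\times\R^d$ satisfying (A2), modulo null sets. It is a Polish space for the topology of $L^1(U)$-convergence at each fixed $F$. For a union $E$ of cells and a function $w\ge0$ we set
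\[
h_E(w)=\sum_{\text{cells }\square\subset E}\Big(\int_\square w-1\Big)_+ .
\]

\begin{proposition}[Comparison of two realizations]\label{prop:comp}
Let $V$ be admissible and $0\le a<\alpha_*$. There are Borel sets $\A_\ell\subset\mathcal V(D_\ell)$, $\ell\in\N$, with $P(V_\omega|_{D_\ell}\notin\A_\ell)\le C\exp(-\ell^\kappa)$ and the following property. For all $V_1,V_2\in\A_\ell$, all $v\in W^{1,p}(D_\ell)$ and all $S\in L^q(D_\ell)^d$ with $\dv S=0$, the function
\[
G=V_1(\cdot,\nabla v)+V_2^*(\cdot,S)-S\cdot\nabla v
\]
satisfies
\begin{equation}\label{eq:comp}
\int_{D_\ell}G\ge-C\ell^{d-a}-C\min\big\{h_{D_\ell}(|\nabla v|^p),\,h_{D_\ell}(|S|^q)\big\}.
\end{equation}
\pf{sec:proofs}
\end{proposition}

A \emph{solution} for an integrand $V(x,F)$ is a pair $(u,\sigma)\in W^{1,p}_{\mathrm{loc}}\times L^q_{\mathrm{loc}}$ with $\dv\sigma=0$ and $\sigma\in\partial V(x,\nabla u)$ a.e. Given a solution, we write
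\[
e=1+|\nabla u|^p,\qquad e_\ell=\rho_\ell*e .
\]
Whenever $\eta\in\partial V\h(\xi)$, there is a \emph{corrector}: a solution for $V_\omega$ on $\R^d$ such that $\nabla u$ and $\sigma$ are stationary and
\begin{equation}\label{eq:corr}
\ex{\nabla u}=\xi,\quad\ex\sigma=\eta,\quad\ex{V_\omega(\cdot,\nabla u)}=V\h(\xi),\quad\ex{V_\omega^*(\cdot,\sigma)}=V\h^*(\eta),
\end{equation}
see Appendix \ref{app}. We call it \emph{normalized} if $\min\{|\xi|,|\eta|\}\le1$. In that case $|\xi|+|\eta|+\ex e\le C$.

\begin{lemma}[From moments to rates]\label{lem:rate}
Let $s>0$. Suppose that all normalized correctors of all admissible integrands satisfy
\begin{equation}\label{eq:mom}
\ex{(e_1(0)-M)_+}\le CM^{-s}\qquad\text{for all }M\ge1 .
\end{equation}
Then the conclusion of Theorem \ref{thm:cell} holds for all $\alpha<\alpha_*s/(1+s)$.
\pf{sec:proofs}
\end{lemma}

\begin{definition}
A cube $\square$ is \emph{$(\delta,M)$-good} if
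\[
\nu(\square,\xi)\le V\h(\xi)+\delta(1+|\xi|^p),\qquad\nu^*(\square,\eta)\le V\h^*(\eta)+\delta(1+|\eta|^q)
\]
whenever $|\xi|^p\le M$ and $|\eta|^q\le M$.
\end{definition}

In the next lemma we restore the slow variable.

\begin{lemma}[Minimal scale]\label{lem:min}
Suppose that the conclusion of Theorem \ref{thm:cell} holds with an exponent $\alpha_1\in(0,1)$. Let $\alpha\in(0,\alpha_1)$, $\alpha'\in(0,d/2)$ and $\mu\in(0,1)$. There is a random variable $\X\ge1$ satisfying \eqref{eq:tail} such that, for all $R\ge\X$, all $x\in\square_R$ and all cubes $\square\subset\square_{R^2}$ of side $\ell\ge R^\mu$:
\begin{enumerate}[label=(\roman*)]
\item $\square$ is $(\ell^{-\alpha},R^{d+1})$-good for the integrand $V(\cdot,x,\cdot)$.
\item For $|\zeta|\le R^{d+1}$,
\[
\Big|\fint_\square r(\tau_z\omega,x)\,dz-r\h(x)\Big|\le\ell^{-\alpha'},\qquad
\Big|\fint_\square f(\tau_z\omega,x,\zeta)\,dz-f\h(x,\zeta)\Big|\le\ell^{-\alpha'}(1+|\zeta|^\theta).
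\]
\end{enumerate}
\pf{sec:proofs}
\end{lemma}

\subsection{Higher integrability}\label{sec:int}
Meyers' estimate gives \eqref{eq:mom} for some small $s$, and hence a small rate. We use this rate to transfer the following deterministic result to the correctors.

\begin{proposition}[Autonomous integrands]\label{prop:aut}
Let $W:\R^d\to\R$ satisfy (A2), and let $(w,\sigma)$ be a solution for $W$ in $\square_1$ with $\int_{\square_1}|\nabla w|^p\le1$. Then $\int_{\square_{3/4}}|\nabla w|^{ps}\le C(d,p,c,s)$ for every $s\in[1,\infty)$.
\pf{sec:proofs}
\end{proposition}

\begin{lemma}[One step]\label{lem:step}
For every $s\ge1$ there is $C_0$ such that for every $N\ge8$ there is $\delta\in(0,1)$ with the following property. Let $(u,\sigma)$ be a solution in $x+\square_\ell$ with $e_\ell(x)<\infty$. If all cubes in $x+\square_\ell$ of side at least $\delta\ell$ are $(\delta,e_\ell(x)/\delta)$-good, then
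\[
\fint_{x+\square_{\ell/2}}(e_{\ell/N})^s\le C_0\,e_\ell(x)^s .
\]
\pf{sec:proofs}
\end{lemma}

\begin{proposition}[Moments of correctors]\label{prop:mom}
For every $s>0$, all normalized correctors of all admissible integrands satisfy \eqref{eq:mom}.
\pf{sec:proofs}
\end{proposition}

\subsection{Proofs for Section \ref{sec:cell} and proof of Theorem \ref{thm:cell}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\textit{Step 1. Reductions.} By (A2) there is $c_1>0$ such that any two integrands satisfy
\begin{equation}\label{eq:coer}
V_1(x,F)+V_2^*(x,S)\ge2c_1(|F|^p+|S|^q)-C .
\end{equation}
We treat the two entries of the minimum in \eqref{eq:comp} separately and intersect the resulting sets. So let $w$ stand for either $|\nabla v|^p$ or $|S|^q$, and write $h_E=h_E(w)$ and $h=h_{D_\ell}$. Since $\int_Ew\le|E|+h_E$, Young's inequality gives, for arbitrary $V_1,V_2$,
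\begin{equation}\label{eq:triv}
\int_EG\ge c_1\int_E(|\nabla v|^p+|S|^q)-C(|E|+h_E).
\end{equation}
This proves the claim for $a=0$ and for bounded $\ell$. It also proves \eqref{eq:comp} when $\int_{D_\ell}|\nabla v|^p>C_1\ell^d$ with $C_1$ large. We may therefore assume that $a>0$, that $\ell$ is large, and that $v$ belongs to the set $\mathcal K$ of functions with mean zero and $\int_{D_\ell}|\nabla v|^p\le C_1\ell^d$.

Under (B1) we argue by induction on the exponent. We assume that the proposition holds for some $a_0\in[0,\frac12)$, and we prove it for all
\begin{equation}\label{eq:rec}
a<\frac d{2d+1-2a_0}.
\end{equation}
This suffices, because the iterates of the right-hand side, started at $a_0=0$, increase to $\frac12$. In this case we set $b=\lceil\ell^a\rceil$. Under (B2) no induction is needed, and we set $a_0=0$ and $b=1$.

\textit{Step 2. Coding the boundary values.} Let $m=\lceil\ell^{1-a}\rceil$ and $n=\lfloor\ell/m\rfloor\le\ell^a$. Let $D'=(m,(n-1)m)^d$ and $\Sigma=D_{nm}\setminus D'$. The layer $\Sigma$ consists of at most $2dn^{d-1}$ cubes of side $m$. Choose a Lipschitz function $0\le\psi\le1$ with $\psi=1$ on $D'$, $\psi=0$ outside $D_{nm}$ and $|\nabla\psi|\le C/m$.

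Under (B1), we place in $D'$ a regular array of lattice cubes $U_i$ of side $b$, separated by gaps of width $\ell_0$. Under (B2), we let the $U_i$ be all cells of $D'$. We call the $U_i$ \emph{blocks}, and we set $U=\bigcup_iU_i$ and $Z=D_\ell\setminus U\supset\Sigma$. In both cases
\begin{equation}\label{eq:Z}
|Z|\le C\ell^{d-a}.
\end{equation}
Under (B1) this uses $b/\ell\le C\ell^{-a}$, which holds since $a<\frac12$.

The \emph{code} of $v\in\mathcal K$ is the function $g$ on $\Sigma$ obtained by averaging $v$ on each of the cubes of side $m$ and rounding down to an integer multiple of $m$. By Poincar\'e's inequality these averages are at most $C\ell^{d+1}$ in modulus. Hence
\begin{equation}\label{eq:codes}
\#\{\text{codes}\}\le\exp\big(C\ell^{(d-1)a}\log\ell\big),\qquad\|v-g\|_{L^p(\Sigma)}\le Cm\big\|1+|\nabla v|\big\|_{L^p(\Sigma)} .
\end{equation}
Put $\mathcal L_g(S)=-\int_\Sigma g\,S\cdot\nabla\psi$. Since $\int S\cdot\nabla(\psi v)=0$, we have
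\[
\int_US\cdot\nabla v-\mathcal L_g(S)=-\int_Z\psi\,S\cdot\nabla v-\int_\Sigma(v-g)\,S\cdot\nabla\psi .
\]
By H\"older's inequality, and by Young's inequality with the large constant placed on $w$,
\begin{equation}\label{eq:bdry}
\begin{split}
\Big|\int_US\cdot\nabla v-\mathcal L_g(S)\Big|+\int_Z|S||\nabla v|&\le C\|S\|_{L^q(Z)}\big\|1+|\nabla v|\big\|_{L^p(Z)}\\
&\le c_1\int_Z(|\nabla v|^p+|S|^q)+C(|Z|+h_Z).
\end{split}
\end{equation}

\textit{Step 3. Separating the two realizations.} Define
\[
\Phi(V_1,v)=\int_UV_1(x,\nabla v)+c_1\int_Z|\nabla v|^p,\qquad
\Psi_g(V_2,S)=\int_UV_2^*(x,S)-\mathcal L_g(S)+c_1\int_Z|S|^q .
\]
We then add $C_2h$ to $\Phi$ if $w=|\nabla v|^p$, and to $\Psi_g$ if $w=|S|^q$, keeping the same names. The constant $C_2$ is chosen below. If $v$ has code $g$, then \eqref{eq:coer}, \eqref{eq:Z} and \eqref{eq:bdry} give
\begin{align}
\int_{D_\ell}G&\ge\Phi(V_1,v)+\Psi_g(V_2,S)-C\ell^{d-a}-(C+C_2)h,\label{eq:one}\\
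\Phi(V_1,v)+\Psi_g(V_2,S)&\ge\int_UG-C\ell^{d-a}+(C_2-C)h .\label{eq:two}
\end{align}
Let $\varphi_g(V_1)$ be the infimum of $\Phi(V_1,v)$ over $v\in\mathcal K$ with code $g$. Let $\varphi'_g(V_2)$ be the infimum of $\Psi_g(V_2,S)$ over solenoidal $S$. For each $g$ these functions are bounded. They are upper semicontinuous, hence Borel, and they depend only on the restrictions of the integrands to the blocks.

Under (B1), let $\mathcal B$ be the set of integrands whose restriction to every block lies in the corresponding translate of the set $\A_b$ given by the induction hypothesis. Under (B2), let $\mathcal B=\mathcal V(D_\ell)$. Writing $P$ also for the law of $V_\omega|_{D_\ell}$, we have $P(\mathcal B^c)\le C\exp(-\ell^\kappa)$.

Suppose that $V_1,V_2\in\mathcal B$ differ on at most $k$ blocks. On a block where they agree, $G\ge0$ by Fenchel's inequality. On any other block, $\int_{U_i}G\ge-Cb^{d-a_0}-Ch_{U_i}$, by the induction hypothesis or by \eqref{eq:triv}. We choose $C_2$ so large that it absorbs all multiples of $h$ in \eqref{eq:two}. Then
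\begin{equation}\label{eq:close}
\varphi_g(V_1)+\varphi'_g(V_2)\ge-C\ell^{d-a}-Ckb^{d-a_0}.
\end{equation}

\textit{Step 4. Concentration.} Let $H=\ell^{(d-1)a+\mu}$ with a small $\mu>0$. Let $t_g$ be the smallest number such that $P(\mathcal B\cap\{\varphi_g\le t_g\})\ge\exp(-H)$. Then $P(\mathcal B\cap\{\varphi_g<t_g\})\le\exp(-H)$. Define $t'_g$ in the same way from $\varphi'_g$.

These events are determined by $N\le C(\ell/b)^d$ independent variables. Under (B1), the variables are the restrictions of $V_\omega$ to the blocks. Under (B2), they are the $X_i$ near $D_\ell$, and each of them influences at most $C$ blocks. By the concentration inequality \eqref{eq:marton}, there are $V_1,V_2\in\mathcal B$ with $\varphi_g(V_1)\le t_g$ and $\varphi'_g(V_2)\le t'_g$ which differ on at most $k=C\sqrt{NH}$ blocks. For small $\mu$ we have
\[
kb^{d-a_0}\le C\ell^{d/2}b^{d/2-a_0}H^{1/2}\le C\ell^{d-a}.
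\]
Indeed, the last inequality amounts to $a(2d+1-2a_0)+\mu\le d$ under (B1), and to $a(d+1)+\mu\le d$ under (B2). So \eqref{eq:close} yields
\begin{equation}\label{eq:quant}
t_g+t'_g\ge-C\ell^{d-a}\qquad\text{for every code }g .
\end{equation}
Now let $\A_\ell=\mathcal B\cap\bigcap_g\{\varphi_g\ge t_g,\ \varphi'_g\ge t'_g\}$. By \eqref{eq:codes},
\[
P(\A_\ell^c)\le P(\mathcal B^c)+2\exp\big(C\ell^{(d-1)a}\log\ell-H\big)\le C\exp(-\ell^\kappa).
\]
For $V_1,V_2\in\A_\ell$, inequality \eqref{eq:comp} follows from \eqref{eq:one} and \eqref{eq:quant}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rate}]
Write $\alpha=as/(1+s)$ with $a<\alpha_*$, and let $M_0=\ell^{a/(1+s)}$. Thus $M_0\ell^{-a}=M_0^{-s}=\ell^{-\alpha}$. We apply Proposition \ref{prop:comp} to $V^{M_0}$ and undo the scaling. This gives a set $\A$ with $P(\A^c)\le C\exp(-\ell^\kappa)$ such that, for $V_1,V_2\in\A$ and either choice of $w$,
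\[
\fint_{D_\ell}G\ge-CM_0\ell^{-a}-C\ell^{-d}\sum_{\text{cells }\square\subset D_\ell}\Big(\int_\square w-M_0\Big)_+ .
\]
For arbitrary $V_1,V_2$ the same holds with $M_0$ in place of $M_0\ell^{-a}$, by \eqref{eq:triv}.

Let $(u,\sigma)$ be a normalized corrector. Fix a deterministic $V_2\in\A$ and a solenoidal $S$. We take $V_1=V_\omega$, $v=u$ and $w=|\nabla u|^p$, and we average over $\omega$. By \eqref{eq:corr} and \eqref{eq:mom},
\[
V\h(\xi)+\fint_{D_\ell}V_2^*(x,S)-S\cdot\xi\ \ge-CM_0\big(\ell^{-a}+P(\A^c)\big)-CM_0^{-s}\ge-C\ell^{-\alpha}.
\]
By the dual formula \eqref{eq:dual}, every integrand in $\A$ therefore satisfies $\nu(D_\ell,\xi)\le V\h(\xi)+C\ell^{-\alpha}$.

Next fix $V_1\in\A$ and $v$, and take $V_2=V_\omega$, $S=\sigma$ and $w=|\sigma|^q\le Ce$. Averaging gives
\[
\fint_{D_\ell}\big(V_1(x,\nabla v)-\eta\cdot\nabla v\big)+V\h^*(\eta)\ge-C\ell^{-\alpha}.
\]
Hence every integrand in $\A$ satisfies $\nu^*(D_\ell,\eta)\le V\h^*(\eta)+C\ell^{-\alpha}$.

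Each $\xi$ with $|\xi|\le1$, and each $\eta$ with $|\eta|\le1$, belongs to some normalized corrector. Thus $D_\ell$ is $(C\ell^{-\alpha},1)$-good whenever $V_\omega|_{D_\ell}\in\A$. We apply this to the integrands $V^{2^k}$ with $1\le2^k\le2CM$. It follows that $D_\ell$ is $(C\ell^{-\alpha},CM)$-good outside an event of probability $C(\log M)\exp(-\ell^\kappa)$. The lower bounds follow from these upper bounds. Indeed, if $\eta\in\partial V\h(\xi)$, then $1+|\xi|^p$ and $1+|\eta|^q$ are comparable, and
\[
\nu(D_\ell,\xi)+\nu^*(D_\ell,\eta)\ge\xi\cdot\eta=V\h(\xi)+V\h^*(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:min}]
Fix $k\in\N$ and consider the parameters allowed for some $R\in[k,k+1]$. We apply Theorem \ref{thm:cell}, with exponent $\alpha_1$ and $M=(k+1)^{d+1}$, to all lattice cubes in $\square_{(k+1)^2}$ of side at least $k^\mu/2$ and to all $x$ in a net of mesh $k^{-2d}$. We apply \eqref{eq:hoeff}, with $t=\ell^{-\alpha''}$ for some $\alpha''\in(\alpha',d/2)$, to $r$ and to $f/(1+|\zeta|^\theta)$. Here the centre and the side of the cube, $x$ and $\zeta$ range over nets of the same mesh. These are polynomially many events in $k$, so all of them hold outside a set of probability $C\exp(-k^\kappa)$.

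Passing from the nets to all parameters costs a relative error $Ck^{-2d}$, by Lipschitz continuity. In (i), passing from a lattice cube to an arbitrary cube costs a relative error $C/\ell$, by \eqref{eq:sub}. For large $k$, these errors and all constants are absorbed because $\alpha<\alpha_1$ and $\alpha'<\alpha''$. We let $\X$ be the smallest integer such that (i) and (ii) hold for all $R\ge\X$. Summing the probabilities over $k$ gives \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aut}]
Let $\Theta_a(M)=\int_{\square_a\cap\{|\nabla w|>M\}}|\nabla w|^p$. We show that there are $c_0,C_1>0$ such that, for $0<a<a'\le1$,
\begin{equation}\label{eq:theta}
\Theta_a(C_1M)\le CM^{-p/d}\,\Theta_{a'}(c_0M)\qquad\text{for }M\ge M_0,
\end{equation}
where $C$ and $M_0$ may depend on $a'-a$. Iterating \eqref{eq:theta} on $n$ nested cubes gives $\Theta_{3/4}(M)\le C_nM^{-np/d}$ for every $n$, which proves the proposition. We write $\delta_zw=w(\cdot+z)-w$. Since $W$ does not depend on $x$, monotonicity gives $\delta_z\sigma\cdot\delta_z\nabla w\ge0$.

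\textit{Step 1. A stopping radius.} Let $x\in\square_a$ be a Lebesgue point with $|\nabla w(x)|>C_1M$, where $C_1>1$. Let $R=R(x)$ be the largest number in $2^\Z$ with $\int_{B_R(x)\cap\square_1}|\nabla w|^p\ge M^p|B_R|$. Then $R\le CM^{-p/d}$, so $R\le(a'-a)/20$ for large $M$. The averages of $|\nabla w|^p$ on $B_{2R}(x)$ and $B_{4R}(x)$ are less than $M^p$. By \eqref{eq:dg} and \eqref{eq:cacc},
\[
\sup_{z\in B_{2R}}|\delta_zw(x)|\le CRM,\qquad\fint_{B_{2R}}|\delta_zw(x)|^p\,dz\ge\frac{(RM)^p}C .
\]
So there is $c_0\in(0,1)$ such that $|\delta_zw(x)|>2c_0RM$ for a fraction at least $2c_0$ of all $z\in B_{2R}$. By Chebyshev's inequality, $|\nabla w(x+z)|^p\le M^p/c_0$ except for a fraction $c_0$ of all $z\in B_{2R}$. When this last bound holds and $C_1$ is large, convexity and growth give
\[
\delta_z\sigma(x)\cdot\delta_z\nabla w(x)\ge W(\nabla w(x))-W(\nabla w(x+z))+\sigma(x+z)\cdot\delta_z\nabla w(x)\ge\frac1{4c}|\nabla w(x)|^p .
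\]
With $k=2c_0RM$ we conclude that
\begin{equation}\label{eq:point}
|\nabla w(x)|^p\le C\fint_{B_{2R}}\mathbf 1_{\{|\delta_zw(x)|>k\}}\,\delta_z\sigma(x)\cdot\delta_z\nabla w(x)\,dz .
\end{equation}

\textit{Step 2. Testing the equation.} Fix such a dyadic $R$ and $z\in B_{2R}$. Let $\psi\ge0$ be a cut-off function that equals one on $\square_a$ and is supported in $\square_{(a+a')/2}$. We test $\dv\delta_z\sigma=0$ with $\psi\operatorname{sign}(\delta_zw)(|\delta_zw|-k)_+$ and obtain
\[
\int\psi\,\mathbf 1_{\{|\delta_zw|>k\}}\,\delta_z\sigma\cdot\delta_z\nabla w\le\int|\nabla\psi|\,|\delta_z\sigma|\,(|\delta_zw|-k)_+ .
\]
On the right we use $|\sigma|\le C(1+|\nabla w|)^{p-1}$ and
\[
(|\delta_zw|-k)_+\le2R\int_0^1\big(|\nabla w(\cdot+tz)|-c_0M\big)_+dt .
\]
For $A,B\ge0$ and $M'\ge1$ we have $(1+A)^{p-1}(B-M')_+\le C(A^p\mathbf 1_{A>M'}+B^p\mathbf 1_{B>M'})$. Hence the right-hand side is at most $CR\,\Theta_{a'}(c_0M)$. Together with \eqref{eq:point}, this bounds the integral of $|\nabla w|^p$ over $\{x:R(x)=R\}$ by $CR\,\Theta_{a'}(c_0M)$. Summing over dyadic $R\le CM^{-p/d}$ gives \eqref{eq:theta}.
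\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Only the convexity and growth of $V$ and $V\h$ are used. We translate and rescale space, and we replace $V$ and $V\h$ by $V^A$ and $V\h^A$, where $A=e_\ell(x)$. This reduces the claim to the following one: if $\int_{\square_1}|\nabla u|^p\le1$ and all cubes in $\square_1$ of side at least $\delta$ are $(\delta,1/\delta)$-good, then $\int_{\square_{1/2}}(e_{1/N})^s\le C_0$.

Fix $N$. Consider any sequence of such solutions $(u_n,\sigma_n)$, with integrands $V_n$, effective integrands $W_n$ and parameters $\delta_n\to0$. We subtract the means and pass to a subsequence. Then $u_n\to w$ in $L^p$ and weakly in $W^{1,p}$, $\sigma_n\rightharpoonup\sigma$ in $L^q$, and $W_n\to W$ and $W_n^*\to W^*$ locally uniformly.

We claim that $(w,\sigma)$ is a solution for $W$. Clearly $\dv\sigma=0$. Integration by parts shows that $\sigma_n\cdot\nabla u_n\to\sigma\cdot\nabla w$ in distributions. Since $\sigma_n\cdot\nabla u_n\ge-C$, it follows that $\limsup_n\int_\square\sigma_n\cdot\nabla u_n\le\int_\square\sigma\cdot\nabla w$ for all cubes $\square\Subset\square_1$. On the other hand, the definition of $\nu^*$ and \eqref{eq:dual} give, for all $\xi$ and $\eta$,
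\[
\fint_\square\sigma_n\cdot\nabla u_n=\fint_\square V_n(x,\nabla u_n)+V_n^*(x,\sigma_n)\ge\fint_\square(\eta\cdot\nabla u_n+\xi\cdot\sigma_n)-\nu_n^*(\square,\eta)-\nu_n(\square,\xi).
\]
We let $n\to\infty$, using that $\square$ is good. We then shrink $\square$ to a Lebesgue point and maximize over $\xi$ and $\eta$. This gives $\sigma\cdot\nabla w\ge W(\nabla w)+W^*(\sigma)$ a.e., which proves the claim.

By \eqref{eq:cacc}, the convergence $u_n\to w$ in $L^p$, and Poincar\'e's inequality,
\[
\limsup_{n\to\infty}\int_{\square_{1/2}}\big(\rho_{1/N}*(1+|\nabla u_n|^p)\big)^s\le C\int_{\square_{1/2}}\big(\rho_{2/N}*(1+|\nabla w|^p)\big)^s\le C\int_{\square_{3/4}}(1+|\nabla w|^p)^s .
\]
By Proposition \ref{prop:aut}, the last term is bounded by a constant $C_3$ that does not depend on $N$. The lemma follows by contradiction with $C_0=C_3+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
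\textit{Step 1. A first rate.} We apply \eqref{eq:meyers} on $\square_R$ and let $R\to\infty$. The ergodic theorem gives $\ex{e^{s_0}}\le C$. So \eqref{eq:mom} holds with exponent $s_0-1>0$. By Lemma \ref{lem:rate}, there is $\alpha_0>0$ such that Theorem \ref{thm:cell} and Lemma \ref{lem:min}(i) hold with exponent $\alpha_0$.

\textit{Step 2. Large averages are rare.} For $R\in\N$ let
\[
Y=\fint_{\square_{3R}}\big(V_\omega(x,\nabla u)-\eta\cdot\nabla u\big)+\nu^*(\square_{3R},\eta).
\]
Then $Y\ge0$ by the definition of $\nu^*$, and $Y\ge\frac1{2c}e_{3R}(0)-C$ by (A2). By \eqref{eq:corr} and Step 1, $\ex Y=\ex{\nu^*(\square_{3R},\eta)}-V\h^*(\eta)\le CR^{-\alpha_0}$. Hence, for a suitable $C_4$,
\begin{equation}\label{eq:rare}
\ex{e_{3R}(0)\mathbf 1_{\{e_{3R}(0)>C_4\}}}\le CR^{-\alpha_0}.
\end{equation}

\textit{Step 3. Iteration.} Fix $s>2$ and $\mu\in(0,1)$. Choose $N\ge8$ with $C_0\le N^\mu$, and let $\delta$ be given by Lemma \ref{lem:step}. Let $\X$ be given by Lemma \ref{lem:min} for $\alpha_0$ and $\mu$. For large $R$ consider the event $\mathcal G=\{\X\le R\}\cap\{e_{3R}(0)\le C_4\}$.

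On $\mathcal G$, Lemma \ref{lem:step} applies to every cube $x+\square_\ell\subset\square_{3R}$ with $\ell\ge R^\mu/\delta$. Indeed, $R^{-\mu\alpha_0}\le\delta$ and $e_\ell(x)/\delta\le C_4(3R)^d/\delta\le R^{d+1}$. Integrating its conclusion over $x$ gives
\[
\int_{\square_{R'}}(e_{\ell/N})^s\le C_0\int_{\square_{R'+\ell/2}}(e_\ell)^s\qquad\text{for }R^\mu/\delta\le\ell\le R,\quad R'+\ell/2\le2R .
\]
We use this for $\ell_j=RN^{-j}$, $j=0,\dots,k-1$, where $k$ is the first index with $\ell_k<R^\mu/\delta$. Then $\ell_k\ge1$, $C_0^k\le R^\mu$ and $\sum_j\ell_j/2\le R$. Since $e_1\le\ell_k^de_{\ell_k}$, and $e_R\le3^dC_4$ on $\square_{2R}$, we obtain
\[
\fint_{\square_R}(e_1)^s\le CR^{\mu(1+ds)}\qquad\text{on }\mathcal G .
\]
Off $\mathcal G$ we use $\fint_{\square_R}e_1\le3^de_{3R}(0)$, together with \eqref{eq:rare} and \eqref{eq:tail}. By stationarity,
\[
\ex{(e_1(0)-M)_+}=\Big\langle\fint_{\square_R}(e_1-M)_+\Big\rangle\le CM^{1-s}R^{\mu(1+ds)}+CR^{-\alpha_0}.
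\]
Take $R=\lceil M^{s/\alpha_0}\rceil$, and take $\mu$ so small that $\mu(1+ds)s\le\alpha_0$. For large $M$ the right-hand side is then at most $CM^{2-s}$. Since $s$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
Combine Proposition \ref{prop:mom} with Lemma \ref{lem:rate} for large $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:flow}
We need two lemmas. The first bounds the solutions, and the second compares the energies. We abbreviate $r\e(x)=r(\tau_{x/\eps}\omega,x)$, and we define $V\e$ and $f\e$ likewise. Constants may now depend on $Q,T,K$ and $\gamma$, but not on $\eps$ or $\omega$. Functions in $W^{1,p}_0(Q)$ are extended by zero.

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $s\in[3,\infty)$ and let $y^0$ be as in Theorem \ref{thm:main}. If $u$ is either of the two flows starting from $y^0$, then
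\[
\sup_{t\in[0,T+1]}\big(\|\nabla u(t)\|_p+\|u(t)\|_s\big)+\int_0^{T+1}\|\dot u\|_2^2\,dt\le C(s).
\]
\end{lemma}
\begin{proof}
We treat the heterogeneous flow; the other case is identical. The bounds on $\nabla u$ and $\dot u$ follow from the energy inequality. For $0\le k\le\zeta$, assumption (A3) gives $f\e(x,k)-f\e(x,\zeta)\le2c+|\lambda|\zeta^2$. Also $V\e(x,0)-V\e(x,F)\le2c$. So \eqref{eq:evi} with $\tilde y=\min\{u,k\}$ yields
\[
\frac d{dt}\int_Qr\e(u-k)_+^2\le C\int_{\{u>k\}}(1+u^2).
\]
We multiply by $k^{s-3}$ and integrate over $k\in(0,k_0)$. The function $\Gamma(\zeta)=\int_0^{k_0}k^{s-3}(\zeta-k)_+^2\,dk$ is comparable to $\zeta_+^2\min\{\zeta_+,k_0\}^{s-2}$, uniformly in $k_0$. Hence $\frac d{dt}\int_Qr\e\Gamma(u)\le C\int_Q(1+\Gamma(u))$. Gronwall's lemma and $k_0\to\infty$ bound $\|u_+\|_s$. The negative part is treated in the same way.
\end{proof}

We now fix the parameters. Choose $0<\alpha<\alpha_*$ and $0<\beta<\min\{1,p/2\}$ with $2\gamma=\alpha\beta/(\alpha+\beta)$. Set
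\[
\ell=\eps^{-\beta/(\alpha+\beta)},\qquad L=\eps\ell,\qquad\text{so that}\qquad L\le L^\beta=\ell^{-\alpha}=\eps^{2\gamma}.
\]
Since $\gamma<d/(4d+2)$ and $\alpha<d/2$, there is $\alpha'\in[\alpha,d/2)$ with $(1-4\gamma)\alpha'\ge\gamma$. Let $\X$ be given by Lemma \ref{lem:min} for $\alpha$, $\alpha'$ and $\mu=\min\{\beta/(\alpha+\beta),1-4\gamma\}$. We always apply that lemma with $R=1/\eps$. Finally, choose $s\ge\max\{3,\theta q\}$ so large that
\begin{equation}\label{eq:interp}
\|v\|_{L^2(Q)}\le C\|v\|_{L^p(Q)}^\beta\|v\|_{L^s(Q)}^{1-\beta}.
\end{equation}

\begin{lemma}[Comparison of the energies]\label{lem:energy}
For every $K'$ there are deterministic $C$ and $\eps_0>0$ such that the following holds for $\eps\le\min\{\eps_0,1/\X\}$. If $v\in W^{1,p}_0(Q)$ and $\|\nabla v\|_p+\|v\|_s\le K'$, then there are $v^\uparrow$ and $v^\downarrow$ with
\[
\E\e(v^\uparrow)\le\E\h(v)+C\eps^{2\gamma},\qquad\E\h(v^\downarrow)\le\E\e(v)+C\eps^{2\gamma},\qquad\|v^\uparrow-v\|_2+\|v^\downarrow-v\|_2\le C\eps^{2\gamma}.
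\]
\end{lemma}
\begin{proof}
We call a function $u$ \emph{controlled} if $\|\nabla u\|_p+\|u\|_s\le C$ and $u$ is supported in a fixed bounded set. We shall construct controlled functions $v^\uparrow,v^\downarrow\in W^{1,p}_0(Q)$ at $L^p$-distance at most $CL$ from $v$. The $L^2$-estimate then follows from \eqref{eq:interp}.

\textit{Step 1. The lower order term.} By (A3), $f(\omega,x,\cdot)$ has Lipschitz constant $C(1+|\zeta|)^{\theta-1}$ on $[-|\zeta|,|\zeta|]$. So a perturbation of size $CL$ in $L^p$, between functions bounded in $L^s$, changes the integrals of $f\e$ and $f\h$ by at most $CL$. Given a controlled $u\in W^{1,p}_0(Q)$, we cover $Q$ by a grid of cubes of side $L$. On each cube we replace $u$ by its average, which is at most $CL^{-d}\le\eps^{-d-1}$ in modulus, and we freeze the slow variable. The part of the cubes outside $Q$ has measure at most $CL$. Lemma \ref{lem:min}(ii) now gives
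\[
\Big|\int_Qf\e(x,u)-f\h(x,u)\Big|\le C(L+\ell^{-\alpha'})\le C\eps^{2\gamma}.
\]
It therefore remains to compare the gradient terms.

\textit{Step 2. Moving away from the boundary.} Since $Q$ is Lipschitz, there is a vector field $X\in C_c^\infty(\R^d)^d$ such that, for small $L$, the diffeomorphism $\mathrm{id}+LX$ maps $\overline Q+B_{2\sqrt dL}$ into $\{x\in Q:\dist(x,\partial Q)>2\sqrt dL\}$. One takes a large multiple of an inward transversal field, see \cite[Section 2]{EG}. Put
\[
\mathcal Su=u\circ(\mathrm{id}+LX)^{-1},\qquad I(u)=\int_{\R^d}V\h(x,\nabla u)-V\h(x,0)\,dx .
\]
If $u$ is controlled, then so are $\mathcal Su$ and $\rho_L*u$, and both are at $L^p$-distance at most $CL$ from $u$. Moreover,
\begin{equation}\label{eq:I}
I(\mathcal Su)\le I(u)+CL,\qquad I(\rho_L*u)\le I(u)+CL .
\end{equation}
The first inequality follows from a change of variables and the Lipschitz bounds on $V\h$. The second follows from Jensen's inequality and (A4). We set $I_0=\int_QV\h(x,0)\,dx$.

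\textit{Step 3. Construction of $v^\downarrow$.} Let $v^\downarrow=\mathcal S(\rho_L*v)$ and $Q^+=Q+\square_L$. For $z\in Q^+$ put $\xi_z=\nabla(\rho_L*v)(z)$ and choose $\eta_z\in\partial V\h(z,\xi_z)$. Then $|\eta_z|^q\le C(1+|\xi_z|^p)\le CL^{-d}\le\eps^{-d-1}$. The cube $z/\eps+\square_\ell$ is good by Lemma \ref{lem:min}(i). Hence
\[
\fint_{z+\square_L}V(\tau_{\frac x\eps}\omega,z,\nabla v)\,dx\ge\eta_z\cdot\xi_z-\nu^*(z/\eps+\square_\ell,\eta_z)\ge V\h(z,\xi_z)-C\ell^{-\alpha}(1+|\xi_z|^p).
\]
We integrate over $z\in Q^+$ and unfreeze the slow variable. Outside $Q$ we have $\nabla v=0$, and only a layer of measure at most $CL$ is involved. Using \eqref{eq:I}, we get
\[
\int_QV\e(x,\nabla v)\ge I(\rho_L*v)+I_0-C\eps^{2\gamma}\ge\int_QV\h(x,\nabla v^\downarrow)-C\eps^{2\gamma}.
\]

\textit{Step 4. Construction of $v^\uparrow$.} Let $\tilde v=\rho_L*\mathcal Sv$ and $\xi_z=\nabla\tilde v(z)$, so that $|\xi_z|^p\le\eps^{-d-1}$. Let $Z=\{z:z+\square_L\subset Q\}$. Then $\xi_z=0$ for $z\notin Z$, and for such $z$ we put $\phi_z=0$. For $z\in Z$, let $\phi_z\in W^{1,p}_0(z+\square_L)$ minimize
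\[
\phi\mapsto\int_{z+\square_L}V(\tau_{\frac x\eps}\omega,z,\xi_z+\nabla\phi)\,dx .
\]
We choose $\phi_z$ measurably in $z$, see \cite{Ro}. Define
\[
v^\uparrow=\rho_L*\tilde v+L^{-d}\int_Z\phi_z\,dz\in W^{1,p}_0(Q),\qquad\text{so that}\qquad\nabla v^\uparrow(x)=\fint_{x+\square_L}\big(\xi_z+\nabla\phi_z(x)\big)\,dz .
\]
Jensen's inequality, Fubini's theorem, (A4), Lemma \ref{lem:min}(i) and \eqref{eq:I} give
\begin{align*}
\int_QV\e(x,\nabla v^\uparrow)&\le\int_Z\fint_{z+\square_L}V\e(x,\xi_z+\nabla\phi_z)\,dx\,dz+CL\\
&\le\int_ZV\h(z,\xi_z)\,dz+C\eps^{2\gamma}\le I(\tilde v)+I_0+C\eps^{2\gamma}\le\int_QV\h(x,\nabla v)+C\eps^{2\gamma}.
\end{align*}
In particular, $\|\nabla v^\uparrow\|_p\le C$.

It remains to bound $v^\uparrow$ itself, for which we use Stampacchia's truncation. Put $\Xi=1+|\xi_z|$. Comparing $\phi_z$ with $\min\{\phi_z,k\}$, $k\ge0$, gives $\int_{\{\phi_z>k\}}|\nabla\phi_z|^p\le C\Xi^p|\{\phi_z>k\}|$. By Sobolev's inequality, the function $j(k)=\int(\phi_z-k)_+$ satisfies $j\le C\Xi(-j')^{1+1/d}$ and $j(0)\le C\Xi L^{d+1}$. So $j$ vanishes for $k\ge CL\Xi$. The same argument applies to $-\phi_z$, and therefore
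\[
|v^\uparrow-\rho_L*\tilde v|\le CL\,\rho_L*(1+|\nabla\tilde v|)\qquad\text{in }Q .
\]
Since $\|\nabla\tilde v\|_p\le C$ and $L\|\nabla\tilde v\|_s\le C\|\mathcal Sv\|_s\le C$, we obtain $\|v^\uparrow-v\|_p\le CL$ and $\|v^\uparrow\|_s\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps$ is below a deterministic threshold, since otherwise the estimates follow from the a priori bounds. In Steps 1--3 we assume that $y^0\e=y^0$, and we put $w=y\e-y$.

\textit{Step 1. Testing the variational inequalities.} By Lemma \ref{lem:apriori}, we can apply Lemma \ref{lem:energy} to $y(t)$ and to $y\e(t)$. We test \eqref{eq:evi} with $y(t)^\uparrow$, test the effective inequality with $y\e(t)^\downarrow$, and add the results. The four energies sum to at most $C\eps^{2\gamma}$. Hence, for a.e.\ $t$,
\[
\int_Q(r\e\dot y\e-r\h\dot y)\,w\le C\eps^{2\gamma}\big(1+\|\dot y\e\|_2+\|\dot y\|_2\big)+C\|w\|_2^2 .
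\]
With $g\e=r\e-r\h$, integration in time gives
\begin{equation}\label{eq:gron}
\frac12\int_Qr\e w(t)^2\le C\eps^{2\gamma}+C\int_0^t\|w\|_2^2+\Big|\int_0^t\int_Qg\e\,\dot y\,w\Big| .
\end{equation}

\textit{Step 2. The oscillating dissipation.} For $\varphi\in W^{1,1}_0(Q)$ we have
\begin{equation}\label{eq:weak}
\Big|\int_Qg\e\varphi\Big|\le\eps^\gamma\|\varphi\|_1+C\eps^{4\gamma}\|\varphi\|_{W^{1,1}(Q)} .
\end{equation}
To see this, cover $Q$ by a grid of cubes of side $\eps^{4\gamma}$. On each cube replace $\varphi$ by its average and freeze the slow variable. Then apply Lemma \ref{lem:min}(ii), recalling that $(1-4\gamma)\alpha'\ge\gamma$.

Since $\dot y$ need not have any spatial regularity, we average in time. Let $h=\eps^{2\gamma}$ and $y^h(t)=\fint_t^{t+h}y$. Then $\dot y^h=(y(\cdot+h)-y)/h$, and Lemma \ref{lem:apriori} gives
\[
\int_0^T\|\dot y^h\|_2^2\le C,\quad\int_0^T\|y-y^h\|_2^2\le Ch^2,\quad\sup_{[0,T]}\|y-y^h\|_2^2\le Ch,\quad\sup_{[0,T]}\|\dot y^hw\|_{W^{1,1}(Q)}\le\frac Ch .
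\]
The last bound uses that $y$ and $y\e$ are bounded in $W^{1,p}_0(Q)\cap L^q(Q)$. We integrate by parts in time, using $w(0)=0$, and obtain
\[
\Big|\int_0^t\int_Qg\e(\dot y-\dot y^h)\,w\Big|\le Ch^{1/2}\|w(t)\|_2+Ch .
\]
By \eqref{eq:weak},
\[
\Big|\int_0^t\int_Qg\e\,\dot y^hw\Big|\le C\eps^\gamma\Big(\int_0^t\|w\|_2^2\Big)^{1/2}+\frac{C\eps^{4\gamma}}h .
\]
Inserting both bounds into \eqref{eq:gron} gives $\|w(t)\|_2^2\le C\eps^{2\gamma}+C\int_0^t\|w\|_2^2$. Gronwall's lemma yields $\sup_{[0,T]}\|w\|_2\le C\eps^\gamma$.

\textit{Step 3. The energies.} By Appendix \ref{app}, the variational inequalities hold at every $t\in(0,T]$ with right derivatives, and these have norm at most $Ct^{-1/2}$. With the test functions of Step 1 we get
\begin{align*}
\E\e(y\e(t))&\le\E\e(y(t)^\uparrow)+Ct^{-1/2}\eps^\gamma\le\E\h(y(t))+Ct^{-1/2}\eps^\gamma,\\
\E\h(y(t))&\le\E\h(y\e(t)^\downarrow)+Ct^{-1/2}\eps^\gamma\le\E\e(y\e(t))+Ct^{-1/2}\eps^\gamma .
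\end{align*}

\textit{Step 4. General initial data.} Let $y^0\e$ be arbitrary, and let $\hat y\e$ be the heterogeneous flow starting from $y^0$. Then $\|y\e(t)-\hat y\e(t)\|_2\le C\|y^0\e-y^0\|_2$ on $[0,T]$, and \eqref{eq:main} follows from Step 2. If $\E\e(y^0\e)\le K$, then both flows are bounded in $L^2(Q)$, and both right derivatives have norm at most $Ct^{-1/2}$. Testing \eqref{eq:evi} for each of the two flows with the other gives
\[
|\E\e(y\e(t))-\E\e(\hat y\e(t))|\le Ct^{-1/2}\|y^0\e-y^0\|_2 .
\]
Together with Step 3, this proves \eqref{eq:mainE}.
\end{proof}

\appendix
\section{Classical results used in the proofs}\label{app}

\noindent\textbf{Convex integrands and duality} (see \cite{ET}). Under (A2), $V^*$ has two-sided $q$-growth, and
\[
|V(F)-V(F')|\le C(1+|F|+|F'|)^{p-1}|F-F'| .
\]
If $S\in\partial V(F)$, then $1+|S|^q$ and $1+|F|^p$ are comparable. The Dirichlet quantity has the dual representation
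\begin{equation}\label{eq:dual}
\nu(\square,\xi)=\max\Big\{\fint_\square S\cdot\xi-V^*(x,S):S\in L^q(\square)^d,\ \dv S=0\Big\}.
\end{equation}
For cubes $\square'\subset\square$, extending a competitor by zero shows that
\begin{equation}\label{eq:sub}
|\square|\,\nu(\square,\xi)\le|\square'|\,\nu(\square',\xi)+C|\square\setminus\square'|(1+|\xi|^p).
\end{equation}
Restricting a competitor gives the same inequality for $\nu^*$, with weight $1+|\eta|^q$. The optimizers have mean $p$-energy at most $C(1+|\xi|^p)$ and $C(1+|\eta|^q)$, respectively. So under (A4), the quantities $\nu,V\h$ and $\nu^*,V\h^*$ are Lipschitz in the slow variable with these weights.

\medskip\noindent\textbf{Correctors} (see \cite[Chapters 7 and 15]{JKO}). Elements of $L^p_{\mathrm{pot}}(\Omega)$ have mean zero, and their realizations are gradients. Elements of $L^q(\Omega)^d$ that annihilate $L^p_{\mathrm{pot}}(\Omega)$ have solenoidal realizations. Let $\eta\in\partial V\h(\xi)$, and let $\chi$ attain the minimum defining $V\h(\xi)$. Then $\xi+\chi$ minimizes the continuous convex functional $F\mapsto\ex{V(\cdot,F)-\eta\cdot F}$ over the subspace $\R^d+L^p_{\mathrm{pot}}(\Omega)$. The optimality condition provides $\sigma\in\partial V(\cdot,\xi+\chi)$ with $\ex\sigma=\eta$ that annihilates $L^p_{\mathrm{pot}}(\Omega)$. Thus $\ex{V(\cdot,\xi+\chi)+V^*(\cdot,\sigma)}=\xi\cdot\eta$, which gives \eqref{eq:corr}.

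\medskip\noindent\textbf{Local regularity} (see \cite[Chapters 6 and 7]{Gi}). If $(u,\sigma)$ is a solution, then $u$ is a continuous local minimizer. There are $C$ and $s_0>1$, depending only on $d,p,c$, such that the following holds. For every ball or cube $B$ of diameter $R$ whose double $2B$ lies in the domain, and for every $k\in\R$,
\begin{align}
\fint_B|\nabla u|^p&\le C\Big(1+R^{-p}\fint_{2B}|u-k|^p\Big),\label{eq:cacc}\\
\osc_Bu&\le CR\Big(\fint_{2B}e\Big)^{1/p},\label{eq:dg}\\
\Big(\fint_Be^{s_0}\Big)^{1/s_0}&\le C\fint_{2B}e .\label{eq:meyers}
\end{align}
These are the estimates of Caccioppoli, De Giorgi and Meyers. The constants do not depend on $R$, because (A2) is invariant under rescaling of space.

\medskip\noindent\textbf{Concentration.} Let $A$ and $B$ be Borel subsets of a product of $N$ Polish probability spaces, and let $d_H$ count the coordinates in which two points differ. Then \cite{Ma}
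\begin{equation}\label{eq:marton}
\min_{X\in A,\,X'\in B}d_H(X,X')\le\sqrt{\frac N2\log\frac1{P(A)}}+\sqrt{\frac N2\log\frac1{P(B)}} .
\end{equation}
If $g$ is one of the coefficients, $|g|\le1$, and (B1) holds, then for every cube of side $\ell\ge1$,
\begin{equation}\label{eq:hoeff}
P\Big(\Big|\fint_\square g(\tau_z\omega)\,dz-\ex g\Big|>t\Big)\le C\exp(-t^2\ell^d/C).
\end{equation}
The same holds for constant multiples of the coefficients that are bounded by one. This is Hoeffding's inequality, applied after splitting $\square$ into boundedly many families of independent subcubes of size of order one.

\medskip\noindent\textbf{Gradient flows} (see \cite{Br,AGS}). Let $\E$ be proper, lower semicontinuous and $\Lambda$-convex on a Hilbert space, with dense domain. For every initial datum there is a unique solution $u$ of the evolutionary variational inequality that is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. Two solutions satisfy $\|u(t)-u'(t)\|\le\exp(-\Lambda t)\|u(0)-u'(0)\|$. The right derivative $\dot u_+(t)$ exists for every $t>0$ and satisfies the inequality there. The function $\exp(\Lambda t)\|\dot u_+(t)\|$ is nonincreasing, and $\int_0^t\|\dot u\|^2=\E(u(0))-\E(u(t))$ when $\E(u(0))<\infty$. In particular, if $\E$ is bounded below, then $\|\dot u_+(t)\|\le Ct^{-1/2}$ on $(0,T]$, with $C$ depending only on $\Lambda$, $T$ and an upper bound for $\E(u(0))-\inf\E$.

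\end{document}
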